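\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin={3cm,2cm}]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\HS}{\mathscr{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\Hau}{\mathrm{Hau}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Def}{\mathrm{Def}}
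\newcommand{\kap}{\boldsymbol{\kappa}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ob}[1]{\llbracket #1\rrbracket}
\newcommand{\cT}[1]{\textup{(T$_{#1}$)}}
\newcommand{\cM}[1]{\textup{(M$_{#1}$)}}

\begin{document}
\title[Signature cumulants beyond semimartingales]{Signature cumulants beyond semimartingales,\\ with optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz, Hager and Tapia characterized the signature cumulants of a sufficiently integrable semimartingale by a functional equation of Hausdorff--Riccati type. We extend this equation to arbitrary adapted c\`adl\`ag processes in the tensor group. No semimartingale property and no variation bound is needed, so random rough paths such as fractional Brownian motion are included. We also determine the integrability that the equation requires. At level $N$, it follows from $p$ moments of the terminal signature and $q$ moments of its running maximum if and only if $p\ge N$ and $(N-1)/q+1/p\le1$. For $p=q=N$, each of the two conditions is exactly dual to the other. Existence of the expected signature does not suffice, even for piecewise linear planar paths. With one explicit additional term, the equation holds whenever the terminal signature is integrable.
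\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Fix $d,N\ge1$ and let $\T^N=\bigoplus_{n=0}^N(\R^d)^{\otimes n}$ be the truncated tensor algebra. The elements with scalar component $0$ form a Lie algebra $\T_0^N$, and those with scalar component $1$ form a Lie group $\T_1^N$. A c\`adl\`ag semimartingale $\bX$ in $\T^N_0$ has a signature $S=\Sig(\bX)_{0,\cdot}$, the solution of the Marcus equation $\dd S=S\circ\dd\bX$ with $S_0=1$. If $S_T$ is integrable, the conditional \emph{signature cumulants} (see \cite{BO20,FHT22}) are
\begin{equation}\label{eq:kappa}
\kap_t\coloneqq\log\E_t(S_{t,T}),\qquad\text{where } S_{s,t}\coloneqq S_s^{-1}S_t .
\end{equation}
For Brownian motion they are given by Fawcett's formula $\kap_t=\frac12(T-t)\sum_ie_ie_i$. The general result is due to Friz, Hager and Tapia \cite[Theorem 4.1]{FHT22}. Suppose that $\bX\in\HS^{1,N}$, which means that each level $\bX^{(n)}$ lies in the semimartingale space $\HS^{N/n}$. Then $\kap$ is the unique solution of
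\begin{equation}\label{eq:FHT}
\begin{split}
\kap_t=\E_t\bigg\{&\int_{(t,T]}H_{\kap_{u-}}\Big(\dd\bX_u+\tfrac12\dd\langle\bX^c\rangle_u+\tfrac12Q_{\kap_{u-}}\dd\ob{\kap^c}_u+(\Id\odot G_{\kap_{u-}})\,\dd\ob{\bX^c,\kap^c}_u\Big)\\
&+\sum_{t<u\le T}\Big(H_{\kap_{u-}}\big(e^{\Delta\bX_u}e^{\kap_u}e^{-\kap_{u-}}-1-\Delta\bX_u\big)-\Delta\kap_u\Big)\bigg\},
\end{split}
\end{equation}
where $G_x,H_x,Q_x$ are the power series in $\ad x$ recalled in \eqref{eq:GHQ}. This equation contains the Magnus expansion \cite{Mag54} and the diamond expansions of \cite{AGR20,LRV23,FGR22}. The later account \cite{FHT24} uses the same hypothesis, and we know of no weaker one in the literature.

The definition \eqref{eq:kappa} needs much less than \eqref{eq:FHT} does. It makes sense for every adapted process $S$ in $\T_1^N$ with integrable terminal value. It is therefore natural to ask whether the functional equation holds in that generality, and if not, what exactly it requires. We answer both questions.

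The first step is to rearrange the right-hand side of \eqref{eq:FHT} into two terms. One is the \emph{Hausdorff integral}
\[
\Hau_{t,T}(\kap)=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\big(\log(S_{u,v}e^{\kap_v})-\kap_v\big),
\]
a limit over partitions of $[t,T]$ in which $\kap$ is evaluated at right endpoints. The other is a \emph{Riccati term} $\Ric(\kap)$, built from the bracket and the jumps of $\kap+\Hau(\kap)$. This sum turns out to be a semimartingale even when neither summand is one. For $p,q\in(0,\infty]$ consider the terminal condition and the maximal condition
\begin{align}
S_T^{(n)}&\in\Lc^{p/n},&&1\le n\le N,\tag{T$_p$}\\
\sup_{t<T}|S^{(n)}_t|&\in\Lc^{q/n},&&1\le n\le N-1.\tag{M$_q$}
\end{align}
Our results are summarized below. The precise statements are in Section \ref{sec:main}.

\begin{theorem}\label{thm:intro}
Let $S$ be any adapted c\`adl\`ag process in $\T_1^N$ with $S_0=1$. If \cT{p} and \cM{q} hold with
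\begin{equation}\label{eq:range}
p\ge N\qquad\text{and}\qquad\frac{N-1}{q}+\frac1p\le1,
\end{equation}
then $\kap$ is the unique solution of the functional equation
\begin{equation}\label{eq:main}
\kap_t=\E_t\big\{\Hau_{t,T}(\kap)+\Ric_{t,T}(\kap)\big\},\qquad0\le t\le T.
\end{equation}
For $d,N\ge2$, this statement is false for every pair $(p,q)$ outside the range \eqref{eq:range}. If $S_T$ is merely integrable, then $\kap$ is the unique solution of \eqref{eq:main} with an explicit local martingale increment $\Def_{t,T}(\kap)$ added inside the braces.
\end{theorem}

We comment on the scope of this theorem.
\begin{itemize}
\item If $S$ is the signature of a semimartingale, then \eqref{eq:main} coincides with \eqref{eq:FHT}. The hypothesis $\bX\in\HS^{1,N}$ implies \cT{N} and \cM{N}, and is strictly stronger (Section \ref{sec:semi}).
\item If $S$ is the lift of a random $\rho$-rough path, then $\Hau(\kap)$ is a backward rough integral that uses only the first $\lfloor\rho\rfloor$ levels of $S$ (Section \ref{sec:rough}). The equation is again a recursion over tensor levels. It applies to fractional Brownian motion with Hurst index in $(\frac14,\frac12)$, for which the brackets in \eqref{eq:FHT} do not exist.
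\item For $p=q=N$, optimality holds process by process. In a Brownian filtration, a given path satisfies \cM{N} if and only if \eqref{eq:main} holds for every terminal value satisfying \cT{N}. The same is true with the two conditions interchanged (Theorem \ref{thm:dual}).
\item The additional term cannot be dropped. There is a piecewise linear planar process whose signature is bounded at every fixed time and level, and for which \eqref{eq:FHT} returns a finite but wrong second cumulant (Section \ref{sec:counter}).
\item In a commutative algebra, $\Hau(\kap)=\log S$ and \eqref{eq:main} takes the form of the diamond equation \cite[(1.5)]{FHT22}. There the terminal condition alone suffices, as is known from \cite{FGR22,FHT22}. The need for a maximal condition is thus a non-commutative effect.
\end{itemize}

As in \cite{FHT22}, our starting point is that $Se^{\kap}$ is a martingale. The operators $G,H,Q$ and the uniqueness argument also come from there, and a discrete-time version of the equation appears in \cite[Section 3.1]{FHT24}. Passing from $\kap$ to $Se^{\kap}$ is a flow transformation, of the kind used by Diehl and Friz \cite{DF12} for backward equations with rough drivers. See \cite{BS25,FSZZ26} for recent work on such equations, and \cite{FZ23} for processes that combine an adapted rough path with a martingale. Those theories treat general coefficients and need a driver of finite $\rho$-variation. In our setting the flow is polynomial, which is why no regularity is needed. Formulas of a different kind for expected signatures of non-semimartingales are given in \cite{CF24} for Gaussian processes and in \cite{HP26} for paths with a deterministic augmentation. All our statements hold level by level, and we do not address convergence of the sum over levels.

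\section{Preliminaries}

\subsection{The truncated tensor algebra}
We write $x=\sum_nx^{(n)}=\sum_wx^we_w$, where $w$ runs over words in $\{1,\dots,d\}$ of length $|w|\le N$. The coordinate $x^w$ has \emph{weight} $|w|$, and weights add under products. A map is \emph{graded} if its level-$n$ coordinates are polynomials that are homogeneous of weight $n$. Multiplication, inversion in $\T_1^N$, $\exp$ and $\log$ are graded, and so are their compositions.

Let $(\ad x)y=[x,y]=xy-yx$, and let $B_k$ be the Bernoulli numbers. For $x\in\T_0^N$ put
\begin{equation}\label{eq:GHQ}
\begin{gathered}
G_x=\sum_{k\ge0}\frac{(\ad x)^k}{(k+1)!},\qquad H_x=G_x^{-1}=\sum_{k\ge0}\frac{B_k}{k!}(\ad x)^k,\\
Q_x(a\otimes b)=2\sum_{n,m\ge0}\frac{(\ad x)^n(a)\,(\ad x)^m(b)}{(n+1)!\,m!\,(n+m+2)},\qquad(\Id\odot G_x)(a\otimes b)=a\,G_x(b).
\end{gathered}
\end{equation}
Here $\otimes$ is the outer tensor product. The path $\psi(\theta)=e^{\theta(x+y)}e^{-\theta x}$ solves $\psi'=\psi\,e^{\theta\ad x}(y)$. Iterating this equation gives
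\begin{equation}\label{eq:taylor}
e^{x+y}e^{-x}=1+G_xy+\tfrac12Q_x(y\otimes y)+O(|y|^3).
\end{equation}
It follows that every monomial of the graded map
\begin{equation}\label{eq:J}
J(x,y)\coloneqq H_x\big(e^{x+y}e^{-x}-1\big)-y
\end{equation}
has degree at least two in $y$.

\subsection{Processes and semimartingales}
Let $0<T<\infty$, and let $(\Omega,\F_T,(\F_t)_{0\le t\le T},\PM)$ satisfy the usual conditions. We write $\Lc^r=L^r(\Omega,\F_T,\PM)$ for $0<r\le\infty$. The conditional expectation $\E_t\xi$ is defined whenever $\E_t|\xi|<\infty$ a.s. A \emph{Brownian filtration} is the augmented filtration of a Brownian motion.

Tensor-valued semimartingales and their integrals are understood coordinatewise, and $A^c$ is the continuous martingale part of $A$. The outer bracket $\ob{A,A'}$ is the $\T^N\otimes\T^N$-valued process whose coefficient of $e_v\otimes e_w$ is the quadratic covariation of $A^v$ and $A'^w$. We put $\ob{A}=\ob{A,A}$. Multiplying the two factors of $\ob{A^c}$ gives $\langle A^c\rangle$. The quadratic variation of a real semimartingale $L$ is denoted by $[L]$.

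If $h$ is adapted and c\`adl\`ag and $L$ is a semimartingale, then by \cite[Ch.~II, Theorem 21]{Pro05}
\begin{equation}\label{eq:riemann}
\sum_{[u,v]\in\pi}h_u\,(L_{v\wedge t}-L_{u\wedge t})\longrightarrow\int_{(0,t]}h_{u-}\,\dd L_u
\end{equation}
uniformly in $t$ in probability (ucp), as the mesh $|\pi|$ of the deterministic partition $\pi$ of $[0,T]$ tends to zero.

\subsection{Signature processes}
A \emph{signature process} is any adapted c\`adl\`ag process $S$ in $\T_1^N$ with $S_0=1$. Its increments $S_{s,t}=S_s^{-1}S_t$ are multiplicative. For all other processes we write $A_{s,t}=A_t-A_s$.

The signature of a semimartingale $\bX$ in $\T^N_0$ is the signature process given by
\begin{equation}\label{eq:marcus}
\dd S=S_-\,\dd U,\qquad U_t=\bX_{0,t}+\tfrac12\langle\bX^c\rangle_t+\sum_{0<u\le t}\big(e^{\Delta\bX_u}-1-\Delta\bX_u\big).
\end{equation}
The Lyons lift \cite{Lyo98} of an adapted rough path, geometric or not, is another example.

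\section{Signature cumulants and Hausdorff integrals}

\subsection{Definitions}
Fix a signature process $S$. If $S_T$ is integrable, the process \eqref{eq:kappa} has the c\`adl\`ag version
\begin{equation}\label{eq:Z}
\kap_t=\log(S_t^{-1}Z_t),\qquad Z_t\coloneqq\E_tS_T,
\end{equation}
and $\kap_T=0$. Since we want uniqueness statements, we define the terms of the equation for a general candidate $\bx$.

\begin{definition}\label{def:terms}
An adapted c\`adl\`ag process $\bx$ in $\T_0^N$ is \emph{admissible} if the limit
\begin{equation}\label{eq:Hau}
\Hau_t(\bx)\coloneqq\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\Big(\log\big(S_{u\wedge t,v\wedge t}\,e^{\bx_{v\wedge t}}\big)-\bx_{v\wedge t}\Big)
\end{equation}
exists in ucp and $Y\coloneqq\bx+\Hau(\bx)$ is a semimartingale. In that case we put
\begin{align}
\Ric_t(\bx)&\coloneqq\frac12\int_0^tH_{\bx_{u-}}Q_{\bx_{u-}}\,\dd\ob{Y^c}_u+\sum_{0<u\le t}J(\bx_{u-},\Delta Y_u),\label{eq:Ric}\\
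M(\bx)&\coloneqq\bx+\Hau(\bx)+\Ric(\bx),\notag\\
\Def_t(\bx)&\coloneqq\int_{(0,t]}(\Lambda_{u-}-\Id)\,\dd M_u(\bx),\qquad\text{where }\Lambda_u(y)\coloneqq S_u\,G_{\bx_u}(y)\,e^{\bx_u}.\label{eq:Def}
\end{align}
\end{definition}

The sum in \eqref{eq:Ric} converges absolutely because $J$ is at least quadratic in its second argument. So $\Ric(\bx)$ has finite variation and $M(\bx)$ is a semimartingale. We call $\Def(\bx)$ the \emph{defect}.

\begin{lemma}\label{lem:tri}
Level $n$ of each of $\Hau(\bx)$, $\Ric(\bx)$ and $\Def(\bx)$ depends on $\bx$ only through $\bx^{(1)},\dots,\bx^{(n-1)}$.
\end{lemma}
\begin{proof}
The graded map $\log(se^x)-x$ vanishes at $s=1$. Each of its monomials therefore contains a coordinate of $s$, which proves the claim for $\Hau$. Hence $Y^{(k)}$ depends only on levels at most $k$ of $\bx$. Every term of \eqref{eq:Ric} contains at least two factors from $Y$, which proves the claim for $\Ric$. Finally, $M^{(k)}$ depends only on levels at most $k$ of $\bx$, and $\Lambda-\Id$ strictly raises the level.
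\end{proof}

\subsection{Existence}
The following change of variables formula is proved in Section \ref{sec:pfito}. It makes no assumption on $S$ or $\bx$ separately.

\begin{proposition}\label{prop:ito}
Let $\bx$ be an adapted c\`adl\`ag process in $\T_0^N$ such that $Z=Se^{\bx}$ is a semimartingale. Then $\bx$ is admissible and
\begin{equation}\label{eq:dM}
\dd M(\bx)=H_{\bx_-}\big(S_-^{-1}\,\dd Z\,e^{-\bx_-}\big),\qquad\text{equivalently}\qquad\dd Z=\Lambda_-\,\dd M(\bx).
\end{equation}
\end{proposition}

In particular, by \eqref{eq:Z}, $\kap$ is admissible whenever $S_T$ is integrable.

\section{Main results}\label{sec:main}

\subsection{Functional equation for signature cumulants}
A \emph{solution} of \eqref{eq:main}, or of \eqref{eq:mainD} below, is an admissible process such that, for every $t$, the conditional expectation is defined and the identity holds a.s.

\begin{theorem}\label{thm:main}
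Let $S$ be a signature process.
\begin{enumerate}
\item[(i)] If $S_T$ is integrable, then $\Def(\kap)$ is a local martingale, and $\kap$ is the unique solution of
\begin{equation}\label{eq:mainD}
\kap_t=\E_t\big\{\Hau_{t,T}(\kap)+\Ric_{t,T}(\kap)+\Def_{t,T}(\kap)\big\},\qquad0\le t\le T.
\end{equation}
In particular, $\kap$ solves \eqref{eq:main} if and only if $\E_t\Def_{t,T}(\kap)=0$ for all $t$.
\item[(ii)] If \cT{p} and \cM{q} hold for a pair $(p,q)$ in the range \eqref{eq:range}, then $\Def(\kap)$ is a martingale, $\Ric(\kap)$ has integrable variation, and $\kap$ is the unique solution of \eqref{eq:main}.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove uniqueness here and the remaining claims in Section \ref{sec:pfmain}. Suppose that two solutions of the same equation agree below level $n$. By Lemma \ref{lem:tri}, the expressions in braces agree at level $n$. The solutions therefore agree at level $n$, a.s.\ for each $t$, and then up to indistinguishability by right-continuity. Induction on $n$ finishes the argument.
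\end{proof}

For geometric signatures and all levels at once, the hypothesis can be expressed through first moments. Recall that a tensor series is \emph{group-like} if its coordinates satisfy the shuffle relations.

\begin{corollary}\label{cor:geo}
Let $S$ be an adapted c\`adl\`ag process of group-like tensor series with $S_0=1$. Suppose that $\sup_\tau\E|S_\tau^w|<\infty$ for every word $w$, where $\tau$ runs over the stopping times bounded by $T$. Then $\kap$ is the unique solution of \eqref{eq:main} at all levels.
\end{corollary}
\begin{proof}
By the shuffle relations, every power of $S^w$ is a finite linear combination of coordinates of $S$. Hence $\sup_\tau\E|S^w_\tau|^k<\infty$ for all $k$. Stopping when $|S^w|$ first exceeds $\lambda$ gives $\PM(\sup_t|S_t^w|>\lambda)\le C_{w,k}\lambda^{-k}$. So every truncation of $S$ satisfies \cT{N} and \cM{N}.
\end{proof}

The example in Section \ref{sec:counter} shows that finiteness of $\E|S^w_t|$ at each deterministic time is not enough.

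\subsection{Optimality of the hypotheses}
The next two theorems are proved in Sections \ref{sec:pfrange} and \ref{sec:pfdual}.

\begin{theorem}\label{thm:range}
Let $d,N\ge2$, let the filtration be Brownian, and let $(p,q)\in(0,\infty]^2$ violate \eqref{eq:range}. Then there is an adapted, continuous, piecewise linear process in $\R^d$ whose signature satisfies \cT{p} and \cM{q}, but for which either $S_T$ or $\Hau_T(\kap)+\Ric_T(\kap)$ is not integrable. In particular, \eqref{eq:FHT} and \eqref{eq:main} fail at $t=0$.
\end{theorem}

Condition \cM{q} concerns only the path before time $T$, and \cT{p} concerns only the terminal value, so the two can be varied independently. Given a signature process $S$ and an integrable random element $\Xi$ of $\T_1^N$, let $S^\Xi$ be equal to $S$ on $[0,T)$ and to $\Xi$ at time $T$. Call the pair $(S,\Xi)$ \emph{good} if the signature cumulant of $S^\Xi$ solves \eqref{eq:main} for the driver $S^\Xi$.

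\begin{theorem}\label{thm:dual}
Let $d,N\ge2$ and let $\F_0$ be trivial.
\begin{enumerate}
\item[(i)] Suppose that there is an $(\F_t)$-Brownian motion. A signature process $S$ satisfies \cM{N} if and only if $(S,\Xi)$ is good for every $\Xi$ satisfying \cT{N}.
\item[(ii)] Suppose that all martingales are continuous. An integrable $\Xi$ satisfies \cT{N} if and only if $(S,\Xi)$ is good for every signature process $S$ satisfying \cM{N}.
\end{enumerate}
\end{theorem}

Both parts apply in a Brownian filtration. There, neither class can be enlarged by even one element while the other is kept.

\subsection{Recursive formulas}
Under the hypotheses of Theorem \ref{thm:main}(ii), the two terms in \eqref{eq:main} have separate conditional expectations, because $\Ric(\kap)$ has integrable variation. By Lemma \ref{lem:tri}, the identity
\[
\kap^{(n)}_t=\E_t\Hau^{(n)}_{t,T}(\kap)+\E_t\Ric^{(n)}_{t,T}(\kap)
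\]
computes $\kap^{(n)}$ from the lower levels. The recursion starts with $\kap_t^{(1)}=\E_tS^{(1)}_{t,T}$ and $Y_t^{(1)}=\E_tS_T^{(1)}$. The next step is
\begin{equation}\label{eq:level2}
\begin{split}
\kap^{(2)}_t={}&\E_t\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\Big((\log S_{u,v})^{(2)}+\tfrac12\big[S^{(1)}_{u,v},\kap^{(1)}_v\big]\Big)\\
&+\tfrac12\E_t\Big(\langle Y^{(1)c}\rangle_{t,T}+\sum_{t<u\le T}(\Delta Y^{(1)}_u)^2\Big),
\end{split}
\end{equation}
where $\pi$ runs over partitions of $[t,T]$.

\section{Two special cases}

\subsection{Semimartingales}\label{sec:semi}
Let $S$ be the signature of a semimartingale $\bX$. For a semimartingale $\bx$ in $\T_0^N$, put
\begin{align*}
W_t(\bx)={}&\bX_{0,t}+\tfrac12\langle\bX^c\rangle_t+\int_{(0,t]}\Big(G_{\bx_-}\dd\bx+\tfrac12Q_{\bx_-}\dd\ob{\bx^c}+(\Id\odot G_{\bx_-})\,\dd\ob{\bX^c,\bx^c}\Big)\\
&+\sum_{0<u\le t}\Big(e^{\Delta\bX_u}e^{\bx_u}e^{-\bx_{u-}}-1-\Delta\bX_u-G_{\bx_{u-}}\Delta\bx_u\Big).
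\end{align*}
The functional equation is stated in \cite[Theorem 4.1]{FHT22} in two forms, namely \eqref{eq:FHT} and $\E_tW_{t,T}(\kap)=0$.

\begin{corollary}\label{cor:semi}
Every semimartingale $\bx$ in $\T_0^N$ is admissible, and $\Hau_{t,T}(\bx)+\Ric_{t,T}(\bx)$ equals the expression in braces in \eqref{eq:FHT} with $\bx$ in place of $\kap$. If \cT{p} and \cM{q} hold in the range \eqref{eq:range}, then $\kap$ is the unique semimartingale that solves \eqref{eq:FHT}. It is also the unique semimartingale with $\kap_T=0$ and $\E_tW_{t,T}(\kap)=0$ for all $t$.
\end{corollary}
\begin{proof}
The process $Z=Se^{\bx}$ is a semimartingale, so Proposition \ref{prop:ito} applies. We repeat the computation of $\dd Z$ from \cite[Section 7.2]{FHT22}, which uses no integrability. By It\^o's formula and \eqref{eq:taylor}, we have $\dd e^{\bx}=\dd V\,e^{\bx_-}$ with
\[
V_t=\int_{(0,t]}\Big(G_{\bx_-}\dd\bx+\tfrac12Q_{\bx_-}\dd\ob{\bx^c}\Big)+\sum_{0<u\le t}\big(e^{\bx_u}e^{-\bx_{u-}}-1-G_{\bx_{u-}}\Delta\bx_u\big).
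\]
The product rule and \eqref{eq:marcus} give $\dd Z=S_-\,\dd(U+V+C)\,e^{\bx_-}$, where
\[
C_t=\int_0^t(\Id\odot G_{\bx_-})\,\dd\ob{\bX^c,\bx^c}+\sum_{0<u\le t}(e^{\Delta\bX_u}-1)(e^{\bx_u}e^{-\bx_{u-}}-1).
\]
Collecting the jump terms shows that $U+V+C=W(\bx)$. By \eqref{eq:dM},
\[
\Hau_{t,T}(\bx)+\Ric_{t,T}(\bx)=\int_{(t,T]}H_{\bx_-}\dd W(\bx)-\bx_{t,T}.
\]
Since $H_xG_x=\Id$, the right-hand side is the expression in braces in \eqref{eq:FHT}.

The process $\kap$ is a semimartingale by \eqref{eq:Z}, so the claim about \eqref{eq:FHT} follows from Theorem \ref{thm:main}(ii). Next, $W(\kap)=\int S_-^{-1}\,\dd Z\,Z_-^{-1}S_-$ with $Z=\E_\cdot S_T$. This is a martingale by Lemma \ref{lem:mart} below. Level $n$ of $W(\bx)-\bx_{0,\cdot}$ involves only lower levels of $\bx$, so uniqueness follows by induction as before.
\end{proof}

If $\bX\in\HS^{1,N}$, then $S^{(n)}\in\HS^{N/n}$ for $1\le n\le N$ by \cite[Theorem 3.2]{FHT22}. This implies \cT{N} and \cM{N}, so Corollary \ref{cor:semi} contains \cite[Theorem 4.1]{FHT22}. The converse implication fails.

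\begin{example}
Let $\sigma\in(0,1]$ be $\F_0$-measurable with $\E\sigma^{-1}=\infty$, and let
\[
X_t=\sigma\big(\cos(t/\sigma^2)-1,\ \sin(t/\sigma^2)\big).
\]
This continuous process has total variation $T/\sigma\notin\Lc^1$, so it is not even in $\HS^1$. However, $|X_{s,t}|\le2\sigma$ and $|\dot X|=1/\sigma$, which gives $|S^{(1)}_{s,t}|^2\le2|t-s|$ and $|S^{(2)}_{s,t}|\le2|t-s|$. By Lyons' extension theorem, every level of $S$ is bounded by a constant. Thus \cT{\infty} and \cM{\infty} hold for every $N$.
\end{example}

\subsection{Rough paths}\label{sec:rough}
Let $\rho\ge1$ and $m=\lfloor\rho\rfloor$. Suppose that, almost surely,
\begin{equation}\label{eq:control}
|S^{(n)}_{u,v}|\le\omega(u,v)^{n/\rho},\qquad1\le n\le N,\quad 0\le u\le v\le T,
\end{equation}
for some continuous superadditive control $\omega$, which may be random. This holds for the Lyons lift of every continuous $\rho$-rough path. Let $\Phi_m(s,x)$ be the sum of those monomials of $\log(se^x)-x$ whose weight in $s$ is at most $m$. It involves only $s^{(1)},\dots,s^{(m)}$. Inverting \eqref{eq:taylor} gives
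\[
\Phi_1(s,x)=H_xs^{(1)},\qquad\Phi_2(s,x)=H_x\big(s^{(1)}+s^{(2)}\big)-\tfrac12H_xQ_x\big(H_xs^{(1)}\otimes H_xs^{(1)}\big).
\]

\begin{corollary}\label{cor:rough}
Assume \eqref{eq:control}. For every admissible $\bx$, and in particular for $\kap$ when $S_T$ is integrable,
\[
\Hau_{t,T}(\bx)=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\Phi_m(S_{u,v},\bx_v)\qquad\text{in probability},
\]
where $\pi$ runs over partitions of $[t,T]$.
\end{corollary}
\begin{proof}
The paths of $\bx$ are bounded. Each summand therefore differs from the one in \eqref{eq:Hau} by at most $C\omega(u,v)^{(m+1)/\rho}$, with a finite random constant $C$. Since $(m+1)/\rho>1$, the sum of these errors tends to zero a.s.
\end{proof}

So $\Hau(\kap)$ is the backward rough integral of $H_{\kap}$ against the driver, defined by compensated Riemann sums. For $\rho<2$ no compensation is needed, and $\Hau_{t,T}(\kap)=\lim\sum H_{\kap_v}S^{(1)}_{u,v}$.

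\section{Applications}

\subsection{Fractional Brownian motion}
Let $X_t=\int_0^tK(t,s)\,\dd B_s$ be a $d$-dimensional fractional Brownian motion with Hurst index greater than $\frac14$, in the filtration of the Brownian motion $B$. It has a canonical lift to a $\rho$-rough path for some $\rho<4$, and the homogeneous $\rho$-variation norm of this lift has Gaussian tails \cite[Theorem 15.33]{FV10}. The running maximum of each level of the signature is bounded by a constant times a power of that norm. Hence \eqref{eq:main} characterizes $\kap$ at all levels, and Corollary \ref{cor:rough} applies with $m\le3$. Here
\[
\Hau^{(1)}(\kap)=X,\qquad Y^{(1)}_t=\int_0^tK(T,s)\,\dd B_s,\qquad\kap^{(1)}=Y^{(1)}-X.
\]
Unless $X$ is a Brownian motion, neither $\kap$ nor $\Hau(\kap)$ is a semimartingale. The Riccati term in \eqref{eq:level2} equals $\frac12\int_t^TK(T,s)^2\,\dd s\,\sum_ie_ie_i$.

\subsection{Time-augmented scalar processes}
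Let $V$ be any continuous adapted real process with $V_0=0$. Put
\[
S_t=R_t\,e^{V_te_2},\qquad\text{where }\dot R_t=R_t\,e^{V_t\ad e_2}(e_1),\quad R_0=1.
\]
For smooth $V$ this is the signature of $(t,V_t)$. In general it is the continuous extension of that signature in the uniform topology; compare \cite{HP26}. We have $|S^{(n)}_t|\le C(1+\sup_u|V_u|)^n$ for a constant $C$. So \eqref{eq:main} holds up to level $N$ as soon as $\sup_u|V_u|\in\Lc^N$, however irregular $V$ is. This covers time-augmented fractional Brownian motion for every Hurst index in $(0,1)$.

\subsection{A process with non-zero defect}\label{sec:counter}
We build a doubling strategy into a planar path. Let $d=N=T=2$ and let the filtration be generated by a real Brownian motion $B$. For $k\ge0$ let $I_k=[1-2^{-k},1-2^{-k-1}]$, and let $I_k'$ be its middle third. Let $\phi_k$ be the continuous function that equals $1$ on $I_k'$, vanishes outside $I_k$, and is linear on the two remaining thirds. Let $\epsilon_k$ be the sign of the increment of $B$ over $I_k'$. Put
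\[
\sigma=\min\{k:\epsilon_k=1\},\qquad\eta=\sum_{k\ge0}\frac{\epsilon_k}{(k+1)^2},\qquad h=\sum_{k\le\sigma}2^k(k+1)^2\phi_k.
\]
The event $\{\sigma\ge k\}$ is known at the start of $I_k$, so $h$ is adapted. The martingale $L_t=\E_t\eta$ moves only on the intervals $I_k'$, and its increment over $I_k'$ is $\epsilon_k/(k+1)^2$. Therefore
\[
\int_0^1h\,\dd L=\sum_{k\le\sigma}2^k\epsilon_k=2^\sigma-(2^\sigma-1)=1\qquad\text{a.s.}
\]

Let $X_t=h_te_1$ for $t\le1$ and $X_t=(t-1)\eta e_2$ for $t\ge1$. This process is continuous and has a.s.\ finitely many linear pieces. Its signature is $S_t=e^{X_t}$. For each fixed $t$, every level of $e^{X_t}$ is a bounded random variable, so the expected signature exists on every interval $[0,t]$ and to all orders.

We have $Z_t=\E_te^{\eta e_2}$, which is constant on $[1,2]$. By Lemmas \ref{lem:structure} and \ref{lem:mart} below, $M^{(2)}_{0,T}(\kap)$ is the sum of $-\frac12[e_1,e_2]\int_0^1h\,\dd L$ and a centred multiple of $e_2^2$. By \eqref{eq:key} below, the right-hand side of \eqref{eq:FHT} at time $0$ and level two therefore exists and equals
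\[
\kap_0^{(2)}-\tfrac12[e_1,e_2]\neq\kap_0^{(2)}.
\]
The missing amount is $\E\Def^{(2)}_T(\kap)=\frac12[e_1,e_2]$. Since $\PM(\sigma=k)=2^{-k-1}$, this example satisfies \cT{\infty} and \cM{q} for every $q<1$. The pair $(p,q)=(\infty,1)$ already belongs to \eqref{eq:range}.

\section{Proofs}

Throughout this section, $F$ is the graded map
\[
F(s,z)\coloneqq\log(s^{-1}z),\qquad s,z\in\T_1^N,
\]
and $DF$, $D^2F$ are its derivatives in the variable $z$.

\subsection{Proof of Proposition \ref{prop:ito}}\label{sec:pfito}
We have $\bx_u=F(S_u,Z_u)$ and $\log(S_{u,v}e^{\bx_v})=F(S_u,Z_v)$. Adding the telescoping sum $\bx_{0,t}$ to the sum in \eqref{eq:Hau} therefore gives
\begin{equation}\label{eq:frozen}
\sum_{[u,v]\in\pi}\big(F(S_u,Z_{v\wedge t})-F(S_u,Z_{u\wedge t})\big).
\end{equation}
In each summand, $S$ is evaluated only at the left endpoint. Since $F$ is a polynomial, we can write it as a finite sum $F(s,z)=\sum_jf_j(s)g_j(z)$, with real polynomials $f_j$ and $\T_0^N$-valued polynomials $g_j$. By \eqref{eq:riemann}, the sums \eqref{eq:frozen} converge in ucp to the semimartingale $\sum_j\int f_j(S_-)\,\dd g_j(Z)$. So $\bx$ is admissible. It\^o's formula for $g_j(Z)$ yields
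\begin{equation}\label{eq:Y}
\begin{split}
Y_{0,t}={}&\int_{(0,t]}DF(S_-,Z_-)\,\dd Z+\frac12\int_0^tD^2F(S_-,Z_-)\,\dd\ob{Z^c}\\
&+\sum_{0<u\le t}\Big(F(S_{u-},Z_u)-\bx_{u-}-DF(S_{u-},Z_{u-})\Delta Z_u\Big).
\end{split}
\end{equation}

It remains to identify the last two terms. Let $x=F(s,z)$ and $\delta=F(s,z+y)-x$. Then $s^{-1}ye^{-x}=e^{x+\delta}e^{-x}-1$. Applying $H_x$ and using \eqref{eq:taylor} and \eqref{eq:J}, we get
\[
H_x(s^{-1}ye^{-x})=\delta+J(x,\delta)=\delta+\tfrac12H_xQ_x(\delta\otimes\delta)+O(|\delta|^3).
\]
Comparing terms of first and second order in $y$ gives, at the point $(s,z)$,
\begin{equation}\label{eq:DF}
\begin{gathered}
DF\,y=H_x(s^{-1}ye^{-x}),\qquad\delta-DF\,y=-J(x,\delta),\\
D^2F(y\otimes y)=-H_xQ_x(DF\,y\otimes DF\,y).
\end{gathered}
\end{equation}
By polarization, the last identity extends to all symmetric elements of $\T_0^N\otimes\T_0^N$.

From \eqref{eq:Y} we read off
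\[
Y^c=\int DF(S_-,Z_-)\,\dd Z^c,\qquad\Delta Y_u=F(S_{u-},Z_u)-\bx_{u-}.
\]
Since $\ob{Z^c}$ is symmetric, \eqref{eq:DF} shows that the last two terms of \eqref{eq:Y} add up to $-\Ric_t(\bx)$. Therefore
\begin{equation}\label{eq:M}
M_{0,t}(\bx)=\int_{(0,t]}DF(S_-,Z_-)\,\dd Z.
\end{equation}
This is the first identity in \eqref{eq:dM}. The second follows because $\Lambda_u$ is the inverse of $DF(S_u,Z_u)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
From now on $S_T$ is integrable, $Z=\E_\cdot S_T$ and $M=M(\kap)$. Since $\kap_T=0$, the definition of $M$ gives
\begin{equation}\label{eq:key}
\Hau_{t,T}(\kap)+\Ric_{t,T}(\kap)=\kap_t+M_{t,T}.
\end{equation}
We first describe $M$. An \emph{elementary integral} is a process
\[
I=\int_{(0,\cdot]}f(S_-)\,g(Z_-)\,\dd Z^w,
\]
where $w$ is a non-empty word, and $f$ and $g$ are monomials of weights $a$ and $b$ with $a+b+|w|\le N$.

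\begin{lemma}\label{lem:structure}
Each level-$n$ coordinate of $M_{0,\cdot}$ is a fixed linear combination of elementary integrals with $a+b+|w|=n$. Let $k,m\ge1$ with $k+m=N$. The terms of $M_{0,\cdot}^{(N)}$ in which $f$ is a single coordinate of level $k$, $g=1$ and $|w|=m$ add up to
\begin{equation}\label{eq:comm}
-\frac12\int_{(0,\cdot]}\big(S_-^{(k)}\,\dd Z^{(m)}-\dd Z^{(m)}\,S_-^{(k)}\big).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:M}, because $F$ is graded. For the second, note that the part of $\log\big((1+x)^{-1}(1+y)\big)$ that is bilinear in $(x,y)$ is $-xy+\frac12(xy+yx)=-\frac12[x,y]$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(p,q)$ satisfy \eqref{eq:range}, and let $I$ be an elementary integral. Assume the bound in \cM{q} for those levels of $S$ that occur in $f$. Assume the bound in \cT{p} for the level $|w|$ and for those levels of $Z$ that occur in $g$. Then $I$ is a martingale.
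\end{lemma}
\begin{proof}
The case $a=b=0$ is clear. Otherwise all levels that occur are at most $N-1$. Let $\bar f$ be the product of the suprema over $[0,T)$ of the absolute values of the coordinates in $f(S)$. Define $\bar g$ in the same way, with suprema over $[0,T]$. By H\"older's inequality, $\bar f\in\Lc^{q/a}$, where we read $q/0$ as $\infty$. By the Burkholder--Davis--Gundy (BDG) inequality, it suffices to show that $[I]_T^{1/2}$ is integrable.

Suppose that $p<\infty$. For the levels $n$ in question we have $p/n>1$. The Doob and BDG inequalities then give $\bar g\in\Lc^{p/b}$ and $[Z^w]_T^{1/2}\in\Lc^{p/|w|}$. Now $[I]_T^{1/2}\le\bar f\,\bar g\,[Z^w]_T^{1/2}$, and
\begin{equation}\label{eq:holder}
\frac aq+\frac{b+|w|}p\le\frac aq+\frac{N-a}p\le1.
\end{equation}
The last inequality holds because the middle expression is affine in $a\in[0,N-1]$, and \eqref{eq:range} bounds it by $1$ at both endpoints. H\"older's inequality proves the claim.

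Suppose that $p=\infty$. This is the BMO endpoint of Emery's inequality (compare \cite{DT10}), and we include the short argument. Here $q\ge N-1\ge a$ and $\bar g$ is bounded. So the increasing process
\[
A_t=\sup_{s\le t,\ s<T}|f(S_s)g(Z_s)|,\qquad A_{0-}=0,
\]
is integrable. Let $c$ be a bound for $|Z^w|$. Then $\E([Z^w]_{\tau,T}\mid\F_\tau)\le c^2$ for every stopping time $\tau\le T$. By Fubini's theorem and optional projection,
\[
\E\int_{(0,T]}A_-\,\dd[Z^w]=\E\int_{[0,T]}[Z^w]_{s,T}\,\dd A_s\le c^2\,\E A_T.
\]
Since $[I]_T\le A_T\int_{(0,T]}A_-\,\dd[Z^w]$, the Cauchy--Schwarz inequality gives $\E[I]_T^{1/2}\le c\,\E A_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Proposition \ref{prop:ito}, $\kap$ is admissible and $\Def(\kap)=Z_{0,\cdot}-M_{0,\cdot}$. This is a local martingale, because the integrand in \eqref{eq:M} is predictable and locally bounded. By \eqref{eq:key}, the expression in braces in \eqref{eq:mainD} equals $\kap_t+Z_{t,T}$. Its conditional expectation is $\kap_t$.

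(ii) By Lemmas \ref{lem:structure} and \ref{lem:mart}, $M_{0,\cdot}$ is a martingale, and hence so is $\Def(\kap)$. Equation \eqref{eq:main} follows from \eqref{eq:key}.

It remains to bound the variation of $\Ric(\kap)$, which is the negative of the last two terms in \eqref{eq:Y}. By Taylor's formula, the jump summand there equals
\[
\int_0^1(1-\theta)\,D^2F(S_{u-},Z_{u-}+\theta\Delta Z_u)(\Delta Z_u\otimes\Delta Z_u)\,\dd\theta.
\]
Since $F$ is graded, the Kunita--Watanabe inequality bounds the variation of $\Ric(\kap)$ by a finite linear combination of terms
\[
\bar f\,\bar g\,[Z^v]_T^{1/2}[Z^w]_T^{1/2},\qquad a+b+|v|+|w|\le N,\quad|v|,|w|\ge1.
\]
For $p<\infty$ these terms are integrable, as in \eqref{eq:holder}. For $p=\infty$ the brackets have moments of all orders, $\bar g$ is bounded and $a\le N-2<q$. So the terms are integrable in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}\label{sec:pfrange}
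We use Chow's theorem \cite[Theorem 7.28]{FV10}: for every Lie polynomial $\ell$, there is a piecewise linear path whose signature in $\T^N$ is $e^\ell$. By scaling we may take $T=5$. Let $B$ be a component of the underlying Brownian motion.

Suppose first that $p<N$. Let $\ell=(\ad e_1)^{N-1}e_2$, and let $\gamma$ be a piecewise linear path with signature $e^\ell=1+\ell$. Choose an $\F_1$-measurable positive integer $K\in\Lc^{p/N}\setminus\Lc^1$. Let $X$ rest on $[0,1]$ and then traverse $K$ copies of $\gamma$. The levels of $S$ below $N$ are bounded, and $S_T=1+K\ell$. Thus \cT{p} and \cM{q} hold, but $S_T$ is not integrable.

Now suppose that $p\ge N$ and $(N-1)/q+1/p>1$. Then $q<N\le p$. Choose $0<\alpha<1/q$ and $0\le\beta<1/p$, with $\beta=0$ if $p=\infty$, such that
\[
(N-1)\alpha+\beta\ge1.
\]
Let $\ell=(\ad e_1)^{N-2}e_2$, and let $\gamma$ be a piecewise linear path with signature $e^\ell$. Let $\zeta$ be $\F_1$-measurable and uniformly distributed on $(0,1)$, and put $\eta=\zeta^{-\beta}\operatorname{sign}(B_3-B_2)$. Define $X$ as follows:
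\begin{itemize}
\item it rests on $[0,1]$;
\item it traverses $\zeta^{-\alpha}\gamma$ on $[1,2]$;
\item it rests on $[2,3]$;
\item it retraces $\zeta^{-\alpha}\gamma$ backwards on $[3,4]$;
\item it moves linearly by $\eta e_1$ on $[4,5]$.
\end{itemize}
This process is adapted. We have $S_T=e^{\eta e_1}$ and $|S_t^{(n)}|\le C(\zeta^{-\alpha}+\zeta^{-\beta})^n$, so \cT{p} and \cM{q} hold.

The martingale $Z_t=\E_te^{\eta e_1}$ is constant on $[1,2]$ and on $[3,5]$, and $Z^{(1)}_{2,3}=\eta e_1$. On $[0,1]$ we have $S=1$. On $[2,3]$ we have $S=\exp(\zeta^{-(N-1)\alpha}\ell)$, whose levels $1,\dots,N-2$ vanish. So the only elementary integrals that contribute to $M^{(N)}_{0,T}$ are those with $a=0$ and those in \eqref{eq:comm} with $k=N-1$. The former add up to level $N$ of $\int DF(1,Z_-)\,\dd Z$, which is a multiple of $e_1^N$. The latter add up to
\[
-\tfrac12\zeta^{-(N-1)\alpha}\eta\,[\ell,e_1]=\tfrac12\zeta^{-(N-1)\alpha}\eta\,(\ad e_1)^{N-1}e_2.
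\]
The coefficient of $e_1^{N-1}e_2$ in $M_{0,T}$ therefore has absolute value $\frac12\zeta^{-(N-1)\alpha-\beta}$, which is not integrable. Since $\F_0$ is trivial, \eqref{eq:key} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:dual}}\label{sec:pfdual}
We need a converse to Emery's inequality. Its proof uses the classical device of randomizing signs.

\begin{lemma}\label{lem:converse}
Let $1<r,r'<\infty$ with $1/r+1/r'=1$, and let $\F_0$ be trivial.
\begin{enumerate}
\item[(i)] Suppose that there is an $(\F_t)$-Brownian motion $B$. Let $h$ be a real adapted c\`adl\`ag process such that $\int_{(0,T]}h_{t-}\,\dd(\E_t\eta)\in\Lc^1$ for every $\eta\in\Lc^{r'}$. Then $\sup_{t<T}|h_t|\in\Lc^r$.
\item[(ii)] Let $L$ be a continuous real martingale. Suppose that $\int_0^Th_-\,\dd L\in\Lc^1$ for every real adapted c\`adl\`ag $h$ with $h_0=0$ and $\sup_t|h_t|\in\Lc^r$. Then $L_T\in\Lc^{r'}$.
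\end{enumerate}
\end{lemma}
\begin{proof}
In (i), let $E$ be the Banach space of predictable processes $\phi$ with finite norm $\|(\int_0^T\phi^2\,\dd t)^{1/2}\|_{\Lc^{r'}}$, and put $L=\int\phi\,\dd B$. By the BDG inequality, $L_T\in\Lc^{r'}$ and $L=\E_\cdot L_T$. In (ii), let $E$ be the Banach space of the processes $h$ in the statement, with norm $\|\sup_t|h_t|\|_{\Lc^r}$.

In both cases, $\int_0^Th_-\,\dd L$ defines a linear map from $E$ to $\Lc^1$. This map is continuous for convergence in probability, so it is bounded by the closed graph theorem.

Fix a partition $\pi$, and multiply an element of $E$ by a deterministic sign on each interval $[u,v)$ of $\pi$. This does not change its norm. Averaging over all choices of signs and using Khintchine's inequality, we obtain
\[
\E\bigg(\sum_{[u,v]\in\pi}\Big(\int_u^vh_-\,\dd L\Big)^2\bigg)^{1/2}\le C\,\|\cdot\|_E,
\]
where the norm on the right is that of $\phi$ in (i) and that of $h$ in (ii). Letting $|\pi|\to0$ and using Fatou's lemma gives
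\begin{equation}\label{eq:H1}
\E\Big(\int_0^Th^2\,\dd[L]\Big)^{1/2}\le C\,\|\cdot\|_E.
\end{equation}

(i) Let $\tau_j=\inf\{t:|h_t|>2^j\}$, with $\inf\emptyset=\infty$. For an integer $K\ge0$ and $\delta>0$, put
\[
\phi^2=\sum_{j=0}^K4^{j(r-1)}\delta^{-1}\one_{(\tau_j,\tau_j+\delta]},\qquad V_K=\max_{0\le j\le K}2^j\one_{\{\tau_j<T\}}.
\]
Summing a geometric series gives $\int_0^T\phi^2\,\dd t\le c\,V_K^{2(r-1)}$, where $c$ depends only on $r$. By right-continuity of $h$,
\[
\liminf_{\delta\to0}\int_0^Th^2\phi^2\,\dd t\ge V_K^{2r}.
\]
Since $(r-1)r'=r$, Fatou's lemma and \eqref{eq:H1} give $\E V_K^r\le C'(\E V_K^r)^{1/r'}$. As $V_K$ is bounded, it follows that $\E V_K^r\le(C')^r$ for all $K$. Finally, $\sup_{t<T}|h_t|\le1+2\sup_KV_K$.

(ii) Take $h=([L]\wedge K)^{(r'-1)/2}$ and put $V_K=([L]_T\wedge K)^{1/2}$. Since $[L]$ is continuous, $\int_0^Th^2\,\dd[L]\ge V_K^{2r'}/r'$. So \eqref{eq:H1} gives $\E V_K^{r'}\le C'(\E V_K^{r'})^{1/r}$, and $\E V_K^{r'}$ is bounded uniformly in $K$. The claim follows from the BDG inequality.
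\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
In both parts, the ``only if'' direction is Theorem \ref{thm:main}(ii) with $p=q=N$. For the other direction we use two observations.

First, if $(S,\Xi)$ is good, then the corresponding $M_{0,T}$ is integrable. This follows from \eqref{eq:key}, because $\F_0$ is trivial.

Second, for $k,m\ge1$, the linear map
\begin{equation}\label{eq:inj}
(\R^d)^{\otimes k}\ni x\longmapsto\big([x,e_1^m],[x,e_2^m]\big)
\end{equation}
is injective. Indeed, if $x$ commutes with $e_i^m$, then $e_i^{mk}x=xe_i^{mk}$ in the untruncated tensor algebra. Comparing the first $k$ letters shows that $x$ is a multiple of $e_i^k$. If this holds for both $i=1$ and $i=2$, then $x=0$.

(i) Suppose that $(S,\Xi)$ is good for every $\Xi$ satisfying \cT{N}, but that \cM{N} fails. Let $k\le N-1$ be the lowest level at which it fails, and put $m=N-k$. Since \eqref{eq:inj} is injective, there are $i\in\{1,2\}$ and a coordinate $h$ of $[S^{(k)},e_i^m]$ with $\sup_{t<T}|h_t|\notin\Lc^{N/k}$.

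For $\eta\in\Lc^{N/m}$ take $\Xi=1+\eta e_i^m$, which satisfies \cT{N}. Then $Z=1+Le_i^m$ with $L=\E_\cdot\eta$. Every non-zero elementary integral in $M^{(N)}$ has $|w|=m$ and $a+b=k$. Those that involve level $k$ of $S$ are exactly the terms in \eqref{eq:comm}. All others involve only lower levels of $S$, and are martingales by Lemma \ref{lem:mart}. Since $M_{0,T}$ is integrable, so is $\int_{(0,T]}h_-\,\dd L$. This holds for every $\eta\in\Lc^{N/m}$, which contradicts Lemma \ref{lem:converse}(i) with $r=N/k$.

(ii) Suppose that $(S,\Xi)$ is good for every $S$ satisfying \cM{N}, but that \cT{N} fails. Let $k$ be the lowest level at which it fails. Then $k\le N-1$, because $\Xi$ is integrable. Put $m=N-k$ and $Z=\E_\cdot\Xi$. Since \eqref{eq:inj} is injective, there are $i\in\{1,2\}$ and a coordinate $L$ of the continuous martingale $[e_i^m,Z^{(k)}]$ with $L_T\notin\Lc^{N/k}$.

Let $h$ be adapted and c\`adl\`ag with $h_0=0$ and $\sup_t|h_t|\in\Lc^{N/m}$. Then $S=1+he_i^m$ satisfies \cM{N}. The elementary integrals in $M^{(N)}$ with $a=0$ do not depend on $h$. Their sum has an integrable terminal value, as the choice $h=0$ shows. Every other non-zero elementary integral has $a\ge m$, and hence $b+|w|\le k$. Among these, the ones that involve level $k$ of $Z$ are exactly the terms in \eqref{eq:comm}, with the roles of $k$ and $m$ exchanged. The remaining ones involve only lower levels of $Z$, and are martingales by Lemma \ref{lem:mart}. Hence $\int_0^Th_-\,\dd L\in\Lc^1$ for every such $h$. This contradicts Lemma \ref{lem:converse}(ii) with $r=N/m$.
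\end{proof}

\begin{thebibliography}{FSZZ26}

\bibitem[AGR20]{AGR20} E.~Al\`os, J.~Gatheral and R.~Radoi\v{c}i\'c, \emph{Exponentiation of conditional expectations under stochastic volatility}, Quant. Finance \textbf{20} (2020).

\bibitem[BS25]{BS25} D.~Becherer and Y.~Sun, \emph{Rough backward SDEs with discontinuous Young drivers}, arXiv:2505.20437.

\bibitem[BO20]{BO20} P.~Bonnier and H.~Oberhauser, \emph{Signature cumulants, ordered partitions, and independence of stochastic processes}, Bernoulli \textbf{26} (2020).

\bibitem[CF24]{CF24} T.~Cass and E.~Ferrucci, \emph{On the Wiener chaos expansion of the signature of a Gaussian process}, Probab. Theory Related Fields \textbf{189} (2024).

\bibitem[DT10]{DT10} F.~Delbaen and S.~Tang, \emph{Harmonic analysis of stochastic equations and backward stochastic differential equations}, Probab. Theory Related Fields \textbf{146} (2010).

\bibitem[DF12]{DF12} J.~Diehl and P.~K.~Friz, \emph{Backward stochastic differential equations with rough drivers}, Ann. Probab. \textbf{40} (2012).

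\bibitem[FGR22]{FGR22} P.~K.~Friz, J.~Gatheral and R.~Radoi\v{c}i\'c, \emph{Forests, cumulants, martingales}, Ann. Probab. \textbf{50} (2022).

\bibitem[FHT22]{FHT22} P.~K.~Friz, P.~Hager and N.~Tapia, \emph{Unified signature cumulants and generalized Magnus expansions}, Forum Math. Sigma \textbf{10} (2022), e42. Numbering as in arXiv:2102.03345.

\bibitem[FHT24]{FHT24} P.~K.~Friz, P.~Hager and N.~Tapia, \emph{On expected signatures and signature cumulants in semimartingale models}, arXiv:2408.05085.

\bibitem[FSZZ26]{FSZZ26} P.~K.~Friz, J.~Song, H.~Zhang and K.~Zhang, \emph{Rough backward stochastic differential equations}, arXiv:2609.06606.

\bibitem[FV10]{FV10} P.~K.~Friz and N.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem[FZ23]{FZ23} P.~K.~Friz and P.~Zorin-Kranich, \emph{Rough semimartingales and $p$-variation estimates for martingale transforms}, Ann. Probab. \textbf{51} (2023).

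\bibitem[HP26]{HP26} P.~Hager and L.~Pelizzari, \emph{Expected signatures via partial integration, coordinate change and symmetrization}, arXiv:2607.29534.

\bibitem[LRV23]{LRV23} H.~Lacoin, R.~Rhodes and V.~Vargas, \emph{A probabilistic approach of ultraviolet renormalization in the boundary Sine-Gordon model}, Probab. Theory Related Fields \textbf{185} (2023).

\bibitem[Lyo98]{Lyo98} T.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998).

\bibitem[Mag54]{Mag54} W.~Magnus, \emph{On the exponential solution of differential equations for a linear operator}, Comm. Pure Appl. Math. \textbf{7} (1954).

\bibitem[Pro05]{Pro05} P.~E.~Protter, \emph{Stochastic integration and differential equations}, 2nd ed., Springer, 2005.

\end{thebibliography}
\end{document}
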